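# Sharp coupling thresholds for synchronization by multiplicative noise in finite N-unit FitzHugh–Nagumo ensembles

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the synchronization ratio of $N$ FitzHugh–Nagumo neurons with strong diffusive coupling on an arbitrary weighted undirected network. The noises are independent, additive and multiplicative, and of any fixed strength. No moment closure is used, and the error bounds are uniform in the network. Let $\zeta_n$ be the sum of the inverse $n$th powers of the nonzero Laplacian eigenvalues. With additive noise the ratio tends to one if and only if $\zeta_1\to0$. With purely multiplicative noise it peaks when the mean voltage crosses a simple zero of the noise amplitude, and the peak tends to one if and only if $\zeta_3\to0$. No noise amplitude can make the ratio tend to one unless $\zeta_4\to0$, and a double zero attains this limit. For all-to-all coupling of strength $J$, the three thresholds are $J\sim N$, $N^{1/3}$ and $N^{1/4}$.

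## 1 INTRODUCTION

Hasegawa [1] studied finite FitzHugh–Nagumo (FN) ensembles by simulations and by the augmented moment method (AMM), a weak-noise closure. He found that, under diffusive coupling, independent multiplicative noises can raise the peak $S_m$ of the synchronization ratio $S(t)$. For $N=100$ and $J=1$ it rose from 0.44 to 0.91, although the ratio at the firing time fell. Later calculations [2] suggested a relation between $S$ and the speed of the mean voltage. These works do not establish how large the enhancement can be, or whether it survives at large $N$ and finite noise.

Related results are as follows.

(1) Strong coupling keeps noisy neurons close together. For all-to-all FN networks with additive noise, the mean-square voltage difference is $O(1/J)$ [3]. Concentration estimates are also known for mean-field FN equations [4] and for Hodgkin–Huxley networks with channel noise [5].

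(2) For additive noise on a graph, the disagreement is governed by the total effective resistance $N\zeta_1$ [6,7]. The generalized Kirchhoff indices $N\zeta_n$ arise in the linear response to perturbations of finite duration [8].

(3) Noise can synchronize units if it is common to them [9], or if it vanishes on the whole synchronization manifold [10]. Neither holds in the model of Ref. [1].

The ratio $S$ compares the disagreement with the fluctuation of the mean voltage, whose variance is only of order $1/N$. The bound $O(1/J)$ therefore yields $S\to1$ only for $J\gg N$.

This paper has two aims. The first is to derive $S(t)$ for the nonlinear network with a controlled error (Theorem 1). It follows that, for $N^{1/3}\ll J\ll N$, replacing additive by multiplicative noise changes the limiting peak from 0 to 1. The second is to find the greatest enhancement that any noise amplitude can produce (Theorem 2). The criterion $\zeta_1\to0$ is the one expected from item (2). To our knowledge, the criteria $\zeta_3\to0$ and $\zeta_4\to0$ and the formulas for the peak are new.

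Section 2 sets up the model and estimates its fluctuations. Section 3 contains the results, and Sec. 4 discusses them. Two auxiliary proofs are in the appendices.

## 2 Noisy FN neuron networks

### 2.1 Model and synchronization ratio

We take the Stratonovich model of Ref. [1], with couplings $\sum_jJ_{ij}(x_j-x_i)$ and $J_{ij}=J_{ji}\ge0$. Its Itô form is

$$
dx_i=[f(x_i)-cy_i-(Lx)_i+I(t)]\,dt+\alpha G(x_i)\,dW_i+\beta\,dB_i,\qquad \dot y_i=bx_i-d\,y_i+e. \tag{1}
$$

Here $L$ is the Laplacian of $(J_{ij})$, the Brownian motions $W_i,B_i$ are independent, and

$$
f=F+\tfrac12\alpha^2GG',\qquad F(x)=kx(x-a)(1-x).
$$

We assume that $k,b,c,d>0$, that $I$ is piecewise constant, and that $G\in C^3$ has bounded $G',G'',G'''$. Then $f'$ is bounded above and $|f''(x)|\le C(1+|x|)$. The total noise amplitude

$$\sigma(x)=[\alpha^2G(x)^2+\beta^2]^{1/2}$$

is Lipschitz. All neurons start from one deterministic state. We fix any $\alpha\ge0$, $\beta_0$ and $T$, and allow $\beta\in[0,\beta_0]$ and $t\in[0,T]$.

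Write $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ for the eigenvalues of $L$, and set

$$
\lambda=\lambda_2,\qquad \zeta_n=\sum_{k\ge2}\lambda_k^{-n},\qquad \varepsilon^2=\frac1N+\frac1\lambda,\qquad \delta=\lambda^{-1/2}\le\varepsilon .
$$

Throughout, $\varepsilon$ is smaller than a fixed constant, and all limits are taken along sequences with $\varepsilon\to0$. Constants $C$, and those in $O(\cdot)$, are independent of $N$, $(J_{ij})$, $\beta$ and $t$. Note that $\zeta_{n+1}\le\varepsilon^2\zeta_n$.

Let $X=N^{-1}\sum_ix_i$, $m_i=\langle x_i\rangle$ and $\mu=\langle X\rangle$. Define

$$
\gamma=\frac1N\sum_i{\rm Var}\,x_i,\qquad \rho={\rm Var}\,X,\qquad S=\frac{N\rho/\gamma-1}{N-1}=\frac{\rho}{\gamma}+O(1/N). \tag{2}
$$

On vertex-transitive networks, including the all-to-all network, this is exactly the ratio of Ref. [1]. In general, $S$ is the mean covariance of distinct neurons divided by the mean variance.

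The reference path $(u,w)$ starts from the common initial state and solves

$$
\dot u=f(u)-cw+I,\qquad \dot w=bu-d\,w+e .
$$

Let $\phi_\ell(t,s)$ be the $(1,1)$ entry of the propagator of the matrix $\begin{pmatrix}f'(u)-\ell&-c\\ b&-d\end{pmatrix}$. Two network-independent functions enter the results:

$$
p(t)=\int_0^t\phi_0(t,s)^2\sigma(u(s))^2ds,\qquad M(t)=b^2c^2\int_0^te^{-2d(t-s)}\sigma(u(s))^2ds. \tag{3}
$$

### 2.2 Exact representation of the fluctuations

Let $Z_{ij}(t,s)=\partial x_i(t)/\partial x_j(s)$ and $\tilde Z_{ij}(t,s)=\partial y_i(t)/\partial x_j(s)$ solve the linearization of Eq. (1). Set

$$K(t,s)=\langle Z(t,s)\mid\mathcal F_s\rangle,\qquad \Phi(t,s)=\phi_L(t,s),$$

where $\mathcal F_s$ is the history up to time $s$ and $\phi_L$ is defined by functional calculus.

Choose $C_0\ge0$ with $C_0\ge\sup f'+\frac12\alpha^2\sup G'^2$. Let $\Psi(\tau)=\psi_L(\tau)$ be the upper left block of

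$$\exp\left[\tau\begin{pmatrix}C_0-L&c\\ b&0\end{pmatrix}\right].$$

This exponential has nonnegative entries, so $\Psi(\tau)\Psi(\tau')\le\Psi(\tau+\tau')$ entrywise. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

**Lemma 1.** We have $\|x_i\|_4+\|y_i\|_4\le C$. Almost surely,

$$
\langle Z_{ij}(t,s)^2\mid\mathcal F_s\rangle^{1/2},\ \ |K_{ij}(t,s)|,\ \ |\Phi_{ij}(t,s)|\ \le\ \Psi_{ij}(t-s). \tag{4}
$$

Moreover $\psi_0\le C$, and for $\ell\ge1$,

$$
|\phi_\ell(s+\tau,s)|\le\psi_\ell(\tau)\le C(e^{-\ell\tau}+\ell^{-2}). \tag{5}
$$

*Proof.* Use Itô's formula and $4x_i^3(x_j-x_i)\le x_j^4-x_i^4$. Componentwise,

$$\frac{d}{dt}\langle x^4\rangle\le-L\langle x^4\rangle+C(1+\langle x^4\rangle+\langle y^4\rangle),\qquad \frac{d}{dt}\langle y^4\rangle\le C(1+\langle x^4\rangle+\langle y^4\rangle).$$

The matrix $e^{-\tau L}$ is stochastic, so Gronwall's lemma applied to the maximum over $i$ gives the moment bound.

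Fix $j$, and let $z_i,\tilde z_i$ be the conditional $L^2$ norms of $Z_{ij},\tilde Z_{ij}$. Itô's formula and the Cauchy–Schwarz inequality give

$$
\dot z_i\le-(Lz)_i+C_0z_i+c\tilde z_i,\qquad \dot{\tilde z}_i\le bz_i .
$$

Vanishing norms are handled by replacing each norm $z$ by $(z^2+\eta)^{1/2}$ and letting $\eta\downarrow0$. Comparison for cooperative linear systems proves Eq. (4) for $Z$, and hence for $K$. The same argument without noise applies to $\Phi$ and to $\phi_\ell$.

Finally, with $\chi(\tau)=\int_0^\tau\psi_\ell$,

$$\psi_\ell(\tau)=e^{(C_0-\ell)\tau}+bc\int_0^\tau e^{(C_0-\ell)(\tau-r)}\chi(r)\,dr .$$

Integration and Gronwall's lemma give $\chi\le C/\ell$. Substituting this back gives Eq. (5). ∎

Let $e_k$ be orthonormal eigenvectors of $L$, and define

$$
H_j(\tau)=\sum_i\Psi_{ij}(\tau)^2,\qquad g_j=\frac1N+\sum_{k\ge2}\frac{e_k(j)^2}{\lambda_k},\qquad h_j=\frac1N+\sum_{k\ge2}\frac{e_k(j)^2}{\lambda_k^3}.
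$$

Since $H_j=\sum_ke_k(j)^2\psi_{\lambda_k}^2$, Eq. (5) gives

$$
\int_0^TH_j\,d\tau\le Cg_j,\qquad \int_0^T\tau^2H_j\,d\tau\le Ch_j,\qquad g_j\le\varepsilon^2. \tag{6}
$$

Jensen's inequality gives, for each fixed $q\ge1$,

$$
\sum_jg_j^q\le C(1+\zeta_q),\qquad \sum_jh_j^q\le C(1+\zeta_{3q}). \tag{7}
$$

The drift in Eq. (1) is $C^1$, one-sided Lipschitz and of polynomial growth. The noise coefficients are $C^1$ and Lipschitz. The solution of such an equation is Malliavin differentiable, and its derivative solves the linearized equation [11]. The Clark–Ocone formula [12] therefore reads

$$
x_i(t)-m_i(t)=\sum_j\int_0^tK_{ij}(t,s)\,[\alpha G(x_j(s))\,dW_j+\beta\,dB_j].
$$

For an array $R_{ij}(s)$ put $[\![R]\!]^2=\int_0^t\sum_{ij}\langle R_{ij}(s)^2\rangle\,ds$. The Itô isometry gives the exact relations

$$
N\gamma=[\![K_{ij}\sigma(x_j)]\!]^2,\qquad N\rho=\frac1N\sum_j\int_0^t\Big\langle\Big(\sum_iK_{ij}\Big)^2\sigma(x_j)^2\Big\rangle ds. \tag{8}
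$$

Let $v_i=\|x_i-m_i\|_4^2$. The Burkholder–Davis–Gundy and Minkowski inequalities, together with Eq. (4), give

$$
v_i(t)\le C\int_0^t\sum_j\Psi_{ij}(t-s)^2\,\|\sigma(x_j(s))\|_4^2\,ds. \tag{9}
$$

### 2.3 Dependence of the fluctuations on the network

**Lemma 2.** We have

$$v_j\le Cg_j,\qquad |m_j-u|+|\dot\mu-\dot u|\le C\varepsilon^2,\qquad \|x_j-u\|_4\le C\varepsilon,$$

and

$$
\|K_{ij}(t,s)-\Phi_{ij}(t,s)\|_2\le C\varepsilon\,\Psi_{ij}(t-s). \tag{10}
$$

*Proof.* The first bound follows from Eqs. (6) and (9). Taylor's formula then gives $\langle f(x_j)\rangle=f(m_j)+O(g_j)$.

Take expectations in Eq. (1) and subtract the equations for $(u,w)$. Duhamel's formula with $e^{-\tau L}$ and Gronwall's lemma yield $|m_j-u|+|\langle y_j\rangle-w|\le C\varepsilon^2$. The bound on $\|x_j-u\|_4$ follows. Averaging the equations over $j$ removes $L$ and gives the bound on $\dot\mu-\dot u$.

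Now apply Duhamel's formula to $Z$, with propagator $\Phi$. The stochastic integral has zero conditional mean, so

$$
K_{ij}-\Phi_{ij}=\int_s^t\sum_l\Phi_{il}(t,r)\,\big\langle[f'(x_l(r))-f'(u(r))]\,Z_{lj}(r,s)\,\big|\,\mathcal F_s\big\rangle\,dr .
$$

We have $\|f'(x_l)-f'(u)\|_2\le C\varepsilon$. The conditional Cauchy–Schwarz inequality and Eq. (4) bound the $L^2$ norm of the right side by

$$C\varepsilon\int_s^t[\Psi(t-r)\Psi(r-s)]_{ij}\,dr\le C\varepsilon\,\Psi_{ij}(t-s).\qquad∎$$

Near a zero of $\sigma$ the leading variance is itself small, and Lemma 2 is not accurate enough. The next two lemmas supply the required precision. The first is proved in Appendix A.

**Lemma 3.** Let $U_j=\sup_{t\le T}|m_j(t)-\mu(t)|$. Then

$$
\sum_jg_jU_j^2\le C\varepsilon^2(1+\zeta_3),\qquad \sum_jg_jU_j^4\le C\varepsilon^4(1+\zeta_5).
$$

**Lemma 4.** Fix $t$, and put $\sigma_t=\sigma(\mu(t))$ and $\omega(s)=\sigma_t^2+(t-s)^2$. There are numbers $a_j\ge0$ such that, for all $s\le t$,

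$$
v_j(s)\le C\varepsilon^2\omega(s)+a_j,\qquad \sum_ja_j\le C(1+\zeta_3),\qquad \sum_ja_j^2\le C(1+\zeta_5).
$$

*Proof.* For $0<\eta\le1$ let $a_j=\sup_{s\le t}\,[v_j(s)-\eta\,\omega(s)]_+$. Since $\sigma$ and $\mu$ are Lipschitz,

$$\|\sigma(x_j(r))\|_4^2\le C[\omega(r)+U_j^2+a_j].$$

Put $A_{ij}=\int_0^T\Psi_{ij}^2\,d\tau$. Insert the last bound into Eq. (9), and use $\omega(r)\le2\omega(s)+2(s-r)^2$ and Eq. (6). With $C_1$ independent of $\eta$,

$$
v_i(s)\le C_1\Big[g_i\,\omega(s)+h_i+\sum_jA_{ij}(U_j^2+a_j)\Big].
$$

Choose $\eta=C_1\varepsilon^2$. Then $a_i\le C_1[h_i+\sum_jA_{ij}(U_j^2+a_j)]$.

The matrix $A$ is symmetric, and its $i$th row sum is at most $Cg_i\le C\varepsilon^2$. For $q=1,2$, Jensen's inequality therefore gives

$$
\sum_ia_i^q\le C\Big[\sum_ih_i^q+\sum_jg_jU_j^{2q}+\varepsilon^2\sum_ja_j^q\Big].
$$

Absorb the last term into the left side, and apply Eq. (7) and Lemma 3. ∎

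## 3 RESULTS

Fix a compact interval $\mathcal T\subset(0,T]$ that contains no jump of $I$. We assume that $p\ge c_0>0$ on $\mathcal T$, which excludes times before the noise has acted. Constants may now depend on $\mathcal T$ and $c_0$.

### 3.1 Time course of the synchronization ratio

Put $G_t=G(\mu(t))$ and $V_t=G'(u(t))\,\dot u(t)$, and define

$$
\Theta(t)=\tfrac12\beta^2\zeta_1+\alpha^2\left[\tfrac12G_t^2\zeta_1-\tfrac12G_tV_t\zeta_2+\tfrac14V_t^2\zeta_3\right]. \tag{11}
$$

The exact mean $\mu=u+O(\varepsilon^2)$ is kept in $G_t$ because the peak can be narrower than this difference.

**Theorem 1.** Let $\Omega=1+\sigma_t^2\zeta_1+\zeta_3$. For $t\in\mathcal T$,

$$
N\rho=p+O(\varepsilon),\qquad N\gamma=p+\Theta+O(\varepsilon\Omega). \tag{12}
$$

If also $\sigma(u(t))^2+\alpha^2V_t^2\ge c_0$, then

$$
\boxed{\,S(t)=\frac{p(t)}{p(t)+\Theta(t)}+O(\varepsilon)\,} \tag{13}
$$

*Proof. Global variance.* Summing Eqs. (4) and (10) over $i$ gives

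$$\Big|\sum_iK_{ij}\Big|\le C,\qquad \Big\|\sum_iK_{ij}-\phi_0\Big\|_2\le C\varepsilon .$$

Also $\|\sigma(x_j)-\sigma(u)\|_2\le C\varepsilon$. Equation (8) then yields $N\rho=p+O(\varepsilon)$.

*Removal of the nonlinear terms.* By Eqs. (4), (6) and (7) and Lemmas 3 and 4,

$$
\begin{aligned}
[\![K_{ij}\{\sigma(x_j)-\sigma(\mu)\}]\!]^2&\le C\int_0^t\sum_jH_j(t-s)\,[U_j^2+v_j(s)]\,ds\\
&\le C\sum_j\big[g_jU_j^2+\varepsilon^2(g_j\sigma_t^2+h_j)+g_ja_j\big]\le C\varepsilon^2\Omega .
\end{aligned}
$$

Since $\sigma(\mu(s))^2\le C\omega(s)$, we also have $[\![\Psi_{ij}\sigma(\mu)]\!]^2\le C\Omega$. Hence Eq. (10) gives

$$[\![(K_{ij}-\Phi_{ij})\sigma(\mu)]\!]^2\le C\varepsilon^2\Omega .$$

The triangle inequality and diagonalization of $\Phi$ now yield

$$
N\gamma=\sum_{k=1}^N\int_0^t\phi_{\lambda_k}(t,s)^2\,\sigma(\mu(s))^2\,ds+O(\varepsilon\Omega). \tag{14}
$$

The term $k=1$ equals $p+O(\varepsilon^2)$.

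*The other modes.* Let $\ell\ge\lambda$, $\tau=t-s$ and $E(t,r)=\exp\int_r^t(f'(u)-\ell)$. Then

$$
\phi_\ell(t,s)=E(t,s)-bc\int_s^tE(t,r)\int_s^re^{-d(r-r')}\phi_\ell(r',s)\,dr'\,dr. \tag{15}
$$

By Eq. (5) the inner integral is $O(1/\ell)$. Therefore

$$
\phi_\ell(t,s)=e^{-\ell\tau}+O(\tau e^{-\ell\tau}+\ell^{-2}). \tag{16}
$$

The function $\dot u$ is bounded, and it is Lipschitz near $\mathcal T$. Lemma 2 thus gives

$$G(\mu(t-\tau))=G_t-V_t\tau+O(\tau^2+\varepsilon^2\tau).$$

Compare the two functions

$$
\phi_\ell(t,t-\tau)\,\sigma(\mu(t-\tau))\,\mathbf 1_{\tau\le t}\qquad\text{and}\qquad e^{-\ell\tau}\big[\beta^2+\alpha^2(G_t-V_t\tau)^2\big]^{1/2}.
$$

By the last two expansions, their squared distance in $L^2(0,\infty)$ is at most $C(\sigma_t^2\ell^{-3}+\varepsilon^4\ell^{-3}+\ell^{-4})$. Summed over $\ell=\lambda_2,\dots,\lambda_N$, this is at most $C\varepsilon^2\Omega$. The squared norms of the second function sum to exactly $\Theta$, and $\Theta\le C\Omega$. The triangle inequality proves Eq. (12).

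*The ratio.* Apply $x^2/2-xy/2+y^2/4\ge(x^2+y^2)/12$ to each mode, with $x=G_t$ and $y=V_t/\lambda_k$. This gives

$$
\Theta\ge\tfrac1{12}\big(\sigma_t^2\zeta_1+\alpha^2V_t^2\zeta_3\big). \tag{17}
$$

Since $\zeta_1\ge\zeta_3$, the additional hypothesis implies $\Omega\le C(p+\Theta)$. Equations (2) and (12) then give Eq. (13). ∎

Wherever $\sigma(u(t))$ is bounded below, $\Theta$ is comparable to $\zeta_1$. At such times $S\to1$ if and only if $\zeta_1\to0$, and $S\to0$ if $\zeta_1\to\infty$. This covers all of $\mathcal T$ when $\beta>0$ is fixed. For $G(x)=x$ and $\alpha>0$, it also covers the firing time.

### 3.2 The peak produced by multiplicative noise

Let $\alpha>0$, and let $t_0$ be an interior point of $\mathcal T$ with $G(u(t_0))=0$ and $V:=V_{t_0}\ne0$. Appendix B shows that such a crossing occurs in the model of Ref. [1].

**Corollary.** The peak $S_m=\max_{|t-t_0|\le\varepsilon}S(t)$ satisfies

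$$
S_m=\left[1+\frac{\beta^2\zeta_1}{2p(t_0)}+\frac{\alpha^2V^2}{8p(t_0)}\Big(2\zeta_3-\frac{\zeta_2^2}{\zeta_1}\Big)\right]^{-1}+O(\varepsilon). \tag{18}
$$

In particular, $S_m\to1$ if and only if $\beta^2\zeta_1+\zeta_3\to0$.

*Proof.* In this window, $p(t)=p(t_0)+O(\varepsilon)$ and $V_t=V+O(\varepsilon)$. By Eq. (17) and $\zeta_2^2\le\zeta_1\zeta_3$, freezing these two quantities changes Eq. (13) by $O(\varepsilon)$.

Expression (11) is then minimal at $G_t=V\zeta_2/(2\zeta_1)=O(\varepsilon^2)$. This value is attained in the window, because $G_t$ is continuous and equals $V(t-t_0)+O(\varepsilon^2)$. Substitution gives Eq. (18). The last statement follows from $\zeta_3\le2\zeta_3-\zeta_2^2/\zeta_1\le2\zeta_3$. ∎

For all-to-all coupling, $J_{ij}=J/(N-1)$, every nonzero eigenvalue equals $JN/(N-1)$. Thus $\zeta_n\simeq N/J^n$, and $S_m\to1$ exactly when

$$
J\gg\max(\beta^2N,\;N^{1/3}). \tag{19}
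$$

The crossover is explicit. Put $J=\hat JN^{1/3}$ and $\beta=\hat\beta N^{-1/3}$, and let $t_*=t_0+O(\varepsilon^2)$ be the zero of $G_t$. For fixed $\theta$, Eq. (13) gives

$$
\lim_{N\to\infty}S\Big(t_*+\frac{\theta}{J}\Big)=\left[1+\frac{\hat\beta^2}{2\hat Jp}+\frac{\alpha^2V^2}{2\hat J^3p}\Big\{\big(\theta-\tfrac12\big)^2+\tfrac14\Big\}\right]^{-1}, \tag{20}
$$

where $p=p(t_0)$ is evaluated at $\beta=0$. The limiting peak is Lorentzian, and it lags the crossing by $1/(2J)$.

### 3.3 The greatest possible enhancement

One might try to lower the threshold further by making $G$ vanish to higher order. The recovery variables limit this gain, because they retain earlier noise.

**Theorem 2.** For every admissible $G$, $\alpha$ and $\beta$, and every $t\in\mathcal T$,

$$
S(t)\le\frac{p(t)}{p(t)+M(t)\zeta_4}+C\varepsilon. \tag{21}
$$

If $\beta=0$, $G(x_*)=G'(x_*)=0$ and $\mu(t)=x_*$, then

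$$
S(t)=\frac{p(t)}{p(t)+M(t)\zeta_4}+O(\varepsilon). \tag{22}
$$

*Proof.* Split the integral for $N\gamma$ in Eq. (8) into an early part, $\tau=t-s\ge\delta$, and a late part, $\tau<\delta$.

*Early part.* By Eq. (16), the inner integral in Eq. (15) equals

$$\ell^{-1}e^{-d(r-s)}+O(\ell^{-1}e^{-\ell(r-s)}+\ell^{-2}).$$

For $\ell\ge\lambda$ and $\tau\ge\delta$ we have $e^{-\ell\tau}\le e^{-\sqrt\ell}\le C\ell^{-3}$. Equations (15) and (5) then give

$$
\phi_\ell(t,s)=-bc\,\ell^{-2}e^{-d\tau}+O(\ell^{-3}),\qquad \sum_jH_j(\tau)\le C(1+\zeta_4).
$$

By Eq. (4) and Lemma 2, replacing $K_{ij}\sigma(x_j)$ by $\Phi_{ij}\sigma(u)$ changes the early part by $O(\varepsilon(1+\zeta_4))$. After diagonalization, the early part is therefore

$$
p+M\zeta_4+O\big(\varepsilon(1+\zeta_4)\big).
$$

The late part is nonnegative. Also $M\ge p/C\ge c_0/C$, by Eq. (3). Together with $N\rho=p+O(\varepsilon)$, these facts prove Eq. (21).

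*Late part at a double zero.* Now $\sigma_t=0$ and $\sigma(x)\le C(x-x_*)^2$. By Lemma 4,

$$
\langle\sigma(x_j(s))^2\rangle\le C[\tau^4+U_j^4+v_j(s)^2]\le C[\tau^4+U_j^4+a_j^2].
$$

Multiply by $H_j(\tau)$, sum over $j$ and integrate over $\tau<\delta$. By Eqs. (5) and (6) and Lemmas 3 and 4, the late part is at most

$$
C\Big[\delta^5(1+\zeta_4)+\zeta_5+\sum_jg_jU_j^4+\varepsilon^2\sum_ja_j^2\Big]\le C\varepsilon^2(1+\zeta_4).
$$

This proves Eq. (22). ∎

If $u$ crosses $x_*$ with nonzero speed inside $\mathcal T$, Lemma 2 provides a nearby time with $\mu(t)=x_*$. Hence $\zeta_4\to0$ is necessary for $S\to1$ under every noise, and it is sufficient at such a double zero. An example is $G(x)=x^2/(1+x^2)$.

### 3.4 Lattices

Consider a periodic $D$-dimensional lattice with nearest-neighbour coupling $J$, for which $\lambda\asymp JN^{-2/D}$. The standard lattice sums (compare Ref. [7]) are

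$$
\zeta_n\asymp
\begin{cases}
NJ^{-n},&D>2n,\\
NJ^{-n}\log N,&D=2n,\\
\lambda^{-n},&D<2n.
\end{cases}
$$

The $N^{1/3}$ law therefore holds for $D>6$, and the $N^{1/4}$ law for $D>8$. In three dimensions, $J\gg N^{2/3}$ already gives $S_m\to1$ for purely multiplicative noise. Under additive noise, $S\to0$ throughout the range $N^{2/3}\ll J\ll N$.

## 4 CONCLUSION AND DISCUSSION

The mechanism of the enhancement is visible in Eq. (14). The collective mode accumulates noise over the whole spike, whereas mode $k$ mainly retains the noise of the last $1/\lambda_k$ time units. At a simple zero of $G$, the recent noise amplitude is of order $1/\lambda_k$. The variance of that mode thus drops from order $\lambda_k^{-1}$ to order $\lambda_k^{-3}$, while the collective variance remains. For $G(x)=x$ the peak occurs as the voltage passes through its resting value. This agrees qualitatively with the peak in the refractory period reported in Ref. [1].

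The derivation does not rely on the AMM equations. For $G(x)=x$ and all-to-all coupling, Itô's formula gives the explicit $\alpha$ terms $\alpha^2\rho+\alpha^2(\gamma+\mu^2)/N$ in $\dot\rho$. Equation (28) of Ref. [1] has $2\alpha^2\rho+\alpha^2\mu^2/N$ instead. The two agree when $\rho=\gamma/N$, but they differ in a synchronized state.

For large, strongly coupled networks, we have proved the following.

(a) With additive noise of fixed strength, $S\to1$ if and only if $\zeta_1\to0$. For all-to-all coupling this means $J\gg N$.

(b) With purely multiplicative noise, the peak at a simple zero tends to one if and only if $\zeta_3\to0$. For all-to-all coupling this means $J\gg N^{1/3}$. Equations (18) and (20) give the height and shape of the peak.

(c) No noise amplitude improves on the condition $\zeta_4\to0$, and a double zero attains it. For all-to-all coupling this means $J\gg N^{1/4}$.

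The results hold at any fixed noise strength and on any weighted undirected network, but they require a finite time horizon and large $N$ and $\lambda$. The constants have not been evaluated, so we make no quantitative claim at the value $J=1$ used in Ref. [1]. Sigmoid coupling has not been treated.

## Appendix A: Proof of Lemma 3

Let $P(\tau)=e^{-\tau L}$, let $\Pi$ be the projection orthogonal to constant vectors, and let $|\cdot|_q$ denote the $\ell^q$ norm. Define

$$(\mathcal Mz)_j=\sup_{\tau\ge\delta}|(P(\tau)\Pi z)_j|.$$

Clearly $|\mathcal Mz|_\infty\le2|z|_\infty$. Since $\lambda\delta\ge1$, we also have

$$
|\mathcal Mz|_2\le\int_\delta^\infty|LP(r)z|_2\,dr\le\int_\delta^\infty\lambda e^{-\lambda r}dr\;|z|_2=e^{-\sqrt\lambda}\,|z|_2 .
$$

For any choice of times $\tau_j\ge\delta$, the linear map $z\mapsto\big((P(\tau_j)\Pi z)_j\big)_j$ obeys both bounds. The Riesz–Thorin theorem therefore gives

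$$|\mathcal Mz|_q\le2e^{-2\sqrt\lambda/q}|z|_q\le C\delta|z|_q\qquad(q=3,5).$$

With $Y=N^{-1}\sum_jy_j$, the means satisfy

$$
m_j(t)-\mu(t)=\int_0^t\big(P(t-s)\Pi z(s)\big)_j\,ds,\qquad z_j=\langle f(x_j)\rangle-f(\mu)-c\langle y_j-Y\rangle .
$$

By Lemma 2 and the linear equation for $y_j-Y$, we have $|z_j(s)|\le\bar z_j:=C(g_j+U_j)$. Splitting the integral at $t-s=\delta$ gives

$$
U_j\le\int_0^\delta\Big[(P(\tau)\bar z)_j+\frac1N\sum_l\bar z_l\Big]d\tau+\int_0^T(\mathcal Mz(s))_j\,ds .
$$

The matrix $P(\tau)$ is doubly stochastic, so it is a contraction on $\ell^q$. Hence $|U|_q\le C\delta(|g|_q+|U|_q)$. For small $\delta$ this implies $|U|_q\le C\delta|g|_q$. Hölder's inequality and Eq. (7) now give

$$\sum_jg_jU_j^{q-1}\le C\delta^{q-1}|g|_q^q\le C\varepsilon^{q-1}(1+\zeta_q)\qquad(q=3,5).\qquad∎$$

## Appendix B: Existence of the crossing

Take the parameters of Refs. [1,2]: $k=0.5$, $a=0.1$, $b=0.015$, $c=1$, $d=0.003$ and $e=0$. Let $G(x)=x$ or $G(x)=x^2/(1+x^2)$, with $0<\alpha\le0.76$. The neurons start at the origin and receive a pulse of height $I_0>0$ on $[t_1,t_2]$. We show that $u$ has a zero with $\dot u\ne0$ at some time $t_0>t_1$, $t_0\ne t_2$.

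Without input, the origin is the only equilibrium, because

$$f(x)/x\le\frac{k(1-a)^2}{4}+\frac{\alpha^2}{2}<\frac{bc}{d}.$$

It is a focus, because $(f'(0)+d)^2<4bc$. Orbits are bounded, since $bu^2+cw^2$ decreases outside a compact set.

Suppose first that the state at $t_2$ is not the origin. Every later zero of $u$ then has $\dot u=-cw\ne0$. By the Poincaré–Bendixson theorem, the limit set of the orbit either is a cycle surrounding the origin or contains the focus. In both cases the orbit crosses $u=0$ after $t_2$.

Suppose instead that the state at $t_2$ is the origin. Then $u>0$ just after $t_1$ and $u<0$ just before $t_2$. During the pulse, a zero with $\dot u=0$ has $\ddot u=d\,I_0>0$, so it is a strict local minimum. The sign change must therefore occur with $\dot u\ne0$.

Finally, $G(u(s))\ne0$ just before $t_0$, and $\phi_0(t_0,t_0)=1$. Thus $p(t_0)>0$, even for $\beta=0$. For $T>t_0$, the hypotheses of Sec. 3 hold on a small interval around $t_0$.
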